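\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\def\cc{\mathbf{c}}
\def\ff{\mathbf{f}}
\def\gg{\mathbf{g}}
\def\xx{\mathbf{x}}
\def\yy{\mathbf{y}}
\def\zz{\mathbf{z}}
\def\TT{\mathbb{T}}
\def\RR{\mathbb{R}}
\def\Ycal{\mathcal{Y}}
\newcommand{\edge}[1]{\mathrel{\overset{#1}{\text{---}}}}

\begin{document}

\title{Nontropical Self-Duality of $F$-Matrices in Cluster Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F60}

\begin{abstract}
We lift the Fujiwara--Gyoda self-duality of the $F$-matrices to an identity between the logarithmic derivatives of the $F$-polynomials, valid in every skew-symmetrizable cluster algebra. From this identity we obtain a duality of Newton polytopes, prove the exchangeability conjecture of Fu and Gyoda, and show that the cluster pre-earthquake map is injective in every type. We also disprove the conjecture of Gyoda and Yurikusa that a cluster is determined by its $F$-matrix.
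\end{abstract}

\maketitle

\section{Introduction}

A \emph{cluster algebra} \cite{fzi} is built from a family of seeds indexed by the vertices of the $n$-regular tree $\TT_n$, neighbouring seeds being related by a \emph{mutation}. Once an initial vertex $t_0$ with exchange matrix $B$ is chosen, the seed at any vertex $t$ is encoded by a \emph{$C$-matrix}, a \emph{$G$-matrix} and the \emph{$F$-polynomials} $F^{B;t_0}_{j;t}(\yy)$ \cite{fziv}. These data can be varied in two ways. A \emph{final-seed mutation} moves $t$, and an \emph{initial-seed mutation} moves $t_0$.

Let us recall what is known about interchanging $t$ and $t_0$. By \cite{nz}, this exchanges the $C$- and $G$-matrices up to transposition. In \cite{fg}, Fujiwara and Gyoda collected the maximal degrees of the $F$-polynomials into the \emph{$F$-matrix} $F_t^{B;t_0}$ and proved
\begin{gather}\label{eq:FG}
\big(F_t^{B;t_0}\big)^T=F_{t_0}^{B_t^T;t}.
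\end{gather}
This symmetry has since been widely extended. Fei \cite{fei} proved a duality of tropical $F$-polynomials for generic bases in several cases. The $F$-invariant \cite{cao,cfm} extends the symmetrized entries of the $F$-matrices to a pairing of cluster monomials and more general elements. Cheung, Magee, Mandel and Muller \cite{cmmm} proved the reciprocity $\operatorname{val}_v(\vartheta_u)=\operatorname{val}_u(\vartheta_v)$ for theta functions whenever both sides are finite. These results enlarge the class of functions, but they remain tropical: they compare extremal exponents and do not involve the values of the coefficients.

In this paper, we keep to cluster variables and show that the duality holds before tropicalization. Let $\operatorname{diag}(d_1,\dots,d_n)$ be a skew-symmetrizer of $B$, and let $z_1,\dots,z_n$ be the inverses of the $y$-variables at $t$, regarded as rational functions of $\yy$. Our main result (Theorem~\ref{thm:main}) is the identity
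\begin{gather}\label{eq:entries}
d_i\,y_i\frac{\partial}{\partial y_i}\log F^{B;t_0}_{j;t}(\yy)
=d_j\,z_j\frac{\partial}{\partial z_j}\log F^{-B_t;t}_{i;t_0}(\zz).
\end{gather}
Its tropical limits give one transposition identity for each vertex of the Newton polytope of $\prod_jF^{B;t_0}_{j;t}(\yy)$, and \eqref{eq:FG} is the one for the top vertex (Theorem~\ref{thm:polytope}).

The identity \eqref{eq:entries} has two further consequences. Fu and Gyoda \cite{fugy} used the entries of the $F$-matrices as a compatibility degree, and conjectured that two cluster variables are exchangeable if both of their degrees are $1$. This was known in finite type, and they proved it in rank $2$, in the acyclic skew-symmetric case, and for weighted projective lines and marked surfaces. We prove it in general (Theorem~\ref{thm:exchange}). Asaka, Ishibashi and Kano \cite{aik} defined a pre-earthquake map for every mutation class and proved that it is a homeomorphism in finite type. We prove that it is always injective (Theorem~\ref{thm:earthquake}).

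We also show that tropicalization loses essential information. Gyoda and Yurikusa conjectured that the $F$-matrix determines the cluster \cite[Conjecture~4.4]{gy}. This is true for surfaces \cite{gy}, and in finite type and rank $2$ \cite{g}. We give a mutation in rank $4$ which leaves the $F$-matrix unchanged, and a skew-symmetric example in rank $7$ (Theorem~\ref{thm:counter}).

The paper is organised in the following way. Section~\ref{sec2} fixes the notation, introduces the nontropical $F$-matrices and gives their final-seed mutations. Section~\ref{sec3} gives their initial-seed mutations and deduces the dualities, following the plan of \cite{nz,fg}. Section~\ref{sec4} treats exchangeability, earthquakes and the counterexample.

\section{Final-seed mutations}\label{sec2}

\subsection{Cluster patterns and $F$-polynomials}

Our conventions are those of \cite{fziv,fg}. Let $B=(b_{ij})$ be an $n\times n$ integer matrix, and let $D=\operatorname{diag}(d_1,\dots,d_n)$, with $d_i>0$, be such that $DB$ is skew-symmetric. The operations $\max$ and $[b]_+=\max(b,0)$ act entrywise on vectors and matrices. The matrix $A^{k\bullet}$ (resp.\ $A^{\bullet k}$) agrees with $A$ in the $k$th row (resp.\ column) and vanishes elsewhere, and $J_k=I_n-2I_n^{k\bullet}$. We put
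\[
A^\dagger=D^{-1}A^TD.
\]

The mutation $\mu_k$ replaces $b_{ij}$ by $-b_{ij}$ if $k\in\{i,j\}$, and by $b_{ij}+[b_{ik}]_+b_{kj}+b_{ik}[-b_{kj}]_+$ otherwise. On clusters $\xx$ and on $y$-variables $\yy$ it acts by
\begin{gather}
x_kx'_k=\prod_ix_i^{[b_{ik}]_+}+\prod_ix_i^{[-b_{ik}]_+},\qquad x'_j=x_j\quad(j\ne k),\notag\\
y'_k=y_k^{-1},\qquad y'_j=y_jy_k^{[b_{kj}]_+}(1+y_k)^{-b_{kj}}\quad(j\ne k).\label{eq:ymut}
\end{gather}
Starting from $B$ and indeterminates $\xx$, $\yy$ at $t_0$, we obtain for each $t\in\TT_n$ a matrix $B_t=(b_{ij;t})$ with $B_t^\dagger=-B_t$, a cluster $\xx_t=(x_{j;t})$, and a tuple $\Ycal_t(\yy)=(\Ycal_{j;t}(\yy))$. The map $\Ycal_t$ is a bijection of $\RR_{>0}^n$. We take the cluster variables without coefficients. This is no restriction, because the coincidences $x_{i;t}=x_{j;s}$ are the same for all coefficient systems \cite[Proposition~6.1]{cl}.

The $C$-matrices, $G$-matrices and $F$-polynomials are $I_n$, $I_n$ and $1$ at $t_0$. Along an edge $t\edge{\ell}t'$ they satisfy $F_{j;t'}(\yy)=F_{j;t}(\yy)$ for $j\neq\ell$, and
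\begin{gather}
C_{t'}=C_t\big(J_\ell+[B_t]_+^{\ell\bullet}\big)+[-C_t]_+^{\bullet\ell}B_t,\qquad
G_{t'}=G_t\big(J_\ell+[B_t]_+^{\bullet\ell}\big)-B[C_t]_+^{\bullet\ell},\label{eq:CG}\\
F_{\ell;t'}(\yy)F_{\ell;t}(\yy)=\sum_{\varepsilon=\pm1}\yy^{[\varepsilon\cc_{\ell;t}]_+}\prod_iF_{i;t}(\yy)^{[\varepsilon b_{i\ell;t}]_+}.\label{eq:Frec}
\end{gather}
Here $\cc_{j;t}$ is the $j$th column of $C_t$, and likewise $\gg_{j;t}$ is that of $G_t=(g_{ij;t})$. The \emph{$F$-matrix} $F_t=(f_{ij;t})$, with columns $\ff_{j;t}$, is given by $f_{ij;t}=\deg_{y_i}F_{j;t}(\yy)$. We add the superscript $B;t_0$ when the initial data matter. An \emph{exponent} of a polynomial is a vector $v$ such that $\yy^v$ occurs in it.

We use the following known results.

\begin{Proposition}\label{pr:known}\quad
\begin{enumerate}
\item {\rm\cite{ghkk}} Each $F_{j;t}(\yy)$ has nonnegative coefficients and constant term $1$. Each row of $G_t$ is nonnegative or nonpositive.
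\item {\rm\cite[Propositions 3.9 and 3.13, Corollary 6.3]{fziv}} Put $\hat y_{j;t}=\prod_ix_{i;t}^{b_{ij;t}}$ and $\hat\yy=\hat\yy_{t_0}$. Then $\hat\yy_t=\Ycal_t(\hat\yy)$, and
\begin{gather}\label{eq:sep}
x_{j;t}=\xx^{\gg_{j;t}}F_{j;t}(\hat\yy),\qquad
\Ycal_{j;t}(\yy)=\yy^{\cc_{j;t}}\prod_iF_{i;t}(\yy)^{b_{ij;t}}.
\end{gather}
\item {\rm\cite[Proposition 5.3]{fziv}, \cite[Theorem 2.8]{fg}} The matrices $B$ and $-B$ give the same cluster variables and the same $F$-matrices, and
\begin{gather}\label{eq:minusB}
F^{-B;t_0}_{j;t}\big(\yy^{-1}\big)=\yy^{-\ff_{j;t}}F^{B;t_0}_{j;t}(\yy).
\end{gather}
\item {\rm\cite{nz}} We have $\big(G_t^{B;t_0}\big)^T=\big(C_t^{-B^T;t_0}\big)^{-1}=C_{t_0}^{B_t^T;t}$.
\end{enumerate}
\end{Proposition}

Since $-B^T=DBD^{-1}$, the recursion \eqref{eq:CG} gives $C_t^{-B^T;t_0}=DC_tD^{-1}$. Applying (4) to $(B,t_0,t)$ and to $(-B_t,t,t_0)$, we get
\begin{gather}\label{eq:NZ}
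C_t^TDG_t=D,\qquad \big(C_t^{B;t_0}\big)^\dagger=G_{t_0}^{-B_t;t}.
\end{gather}

\subsection{Final-seed mutations of nontropical $F$-matrices}

We now replace degrees by logarithmic derivatives.

\begin{Definition}
The \emph{nontropical $F$-matrix} at $t$ is the matrix $\Phi_t^{B;t_0}(\yy)$ with entries
\[
\phi^{B;t_0}_{ij;t}(\yy)=y_i\frac{\partial}{\partial y_i}\log F^{B;t_0}_{j;t}(\yy).
\]
\end{Definition}

This matrix determines the $F$-polynomials at $t$, since their constant terms are $1$. For $\yy\in\RR^n_{>0}$, its $j$th column is the mean of the exponents of $F_{j;t}(\yy)$, each weighted by the value of its term. Letting $y_i\to\infty$, we see that
\begin{gather}\label{eq:sup}
f_{ij;t}=\sup_{\yy\in\RR^n_{>0}}\phi_{ij;t}(\yy).
\end{gather}
For a real matrix $A$ and a rational function $u\neq-1$, we write
\[
\langle A\rangle_u=[-A]_++\frac{u}{1+u}A.
\]

\begin{Proposition}\label{pr:final}
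Let $t\edge{\ell}t'$ and $u=\Ycal_{\ell;t}(\yy)$. Then
\begin{gather}\label{eq:final}
\Phi_{t'}(\yy)=\Phi_t(\yy)\big(J_\ell+\langle B_t\rangle_u^{\bullet\ell}\big)+\langle C_t\rangle_u^{\bullet\ell}.
\end{gather}
\end{Proposition}

\begin{proof}
Only the $\ell$th column changes. By \eqref{eq:Frec} and \eqref{eq:sep},
\[
F_{\ell;t'}(\yy)F_{\ell;t}(\yy)=(1+u)\,\yy^{[-\cc_{\ell;t}]_+}\prod_mF_{m;t}(\yy)^{[-b_{m\ell;t}]_+}.
\]
We apply $y_i\frac{\partial}{\partial y_i}\log$ and differentiate $u$ by means of \eqref{eq:sep}. This gives
\[
\phi_{i\ell;t'}+\phi_{i\ell;t}=\frac{u}{1+u}\Big(c_{i\ell;t}+\sum_m\phi_{im;t}b_{m\ell;t}\Big)+[-c_{i\ell;t}]_++\sum_m\phi_{im;t}[-b_{m\ell;t}]_+,
\]
which is the $(i,\ell)$ entry of \eqref{eq:final}.
\end{proof}

\section{Initial-seed mutations}\label{sec3}

\subsection{Initial-seed mutations and self-duality}

Let $t_0\edge{k}t_1$, $(\yy',B_1)=\mu_k(\yy,B)$ and $u=y'_k$. Since $\mu_k$ is an involution,
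\begin{gather}\label{eq:yinv}
y_k=u^{-1},\qquad y_i=y'_i\,u^{[-b_{ki}]_+}(1+u)^{b_{ki}}\quad(i\neq k).
\end{gather}
The first formula below is \cite[(6.21)]{fziv} combined with \cite[Theorem~3.7]{fg}. The second is due to \cite{nz}; see \cite[Proposition~3.6]{fg}.

\begin{Proposition}
We have
\begin{gather}\label{eq:Finit}
F_{j;t}^{B_1;t_1}(\yy')=(1+u)^{g_{kj;t}}u^{[-g_{kj;t}]_+}F_{j;t}^{B;t_0}(\yy).
\end{gather}
If $\varepsilon\in\{\pm1\}$ and the $k$th row of $\varepsilon G_t^{B;t_0}$ is nonnegative, then
\begin{gather}\label{eq:Ginit}
G_t^{B_1;t_1}=\big(J_k+[\varepsilon B]_+^{\bullet k}\big)G_t^{B;t_0}.
\end{gather}
\end{Proposition}

Differentiation gives the counterpart of Proposition~\ref{pr:final}.

\begin{Proposition}\label{pr:initial}
In the above notation,
\begin{gather}\label{eq:initial}
\Phi_t^{B_1;t_1}(\yy')=\big(J_k+\langle B\rangle_u^{k\bullet}\big)\Phi_t^{B;t_0}(\yy)+\big\langle G_t^{B;t_0}\big\rangle_u^{k\bullet}.
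\end{gather}
\end{Proposition}

\begin{proof}
By \eqref{eq:yinv}, the matrix with $(i,m)$ entry $\partial\log y_m/\partial\log y'_i$ is $J_k+\langle B\rangle_u^{k\bullet}$. Apply $y'_i\frac{\partial}{\partial y'_i}\log$ to \eqref{eq:Finit}. By the chain rule, the last factor contributes the first term of \eqref{eq:initial}. The other two factors contribute $[-g_{kj;t}]_++\frac{u}{1+u}g_{kj;t}$ if $i=k$, and $0$ otherwise.
\end{proof}

We can now prove the main theorem. Written entrywise, it is \eqref{eq:entries}.

\begin{Theorem}\label{thm:main}
For every skew-symmetrizable matrix $B$ and all $t_0,t\in\TT_n$, the following identity of rational functions holds:
\[
\Phi_t^{B;t_0}(\yy)^\dagger=\Phi_{t_0}^{-B_t;t}\big(\Ycal_t(\yy)^{-1}\big),
\]
where the inverse is taken componentwise.
\end{Theorem}

\begin{proof}
Put $\zz_t=\Ycal_t(\yy)^{-1}$ and $\Psi_t=\Phi_{t_0}^{-B_t;t}(\zz_t)$. Both sides vanish for $t=t_0$. Suppose that $\Phi_t(\yy)^\dagger=\Psi_t$, and let $t\edge{\ell}t'$.

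By \eqref{eq:ymut}, we have $(\zz_{t'},-B_{t'})=\mu_\ell(\zz_t,-B_t)$, and the $\ell$th component of $\zz_{t'}$ is $u=\Ycal_{\ell;t}(\yy)$. Proposition~\ref{pr:initial}, with the initial vertex moving from $t$ to $t'$, therefore gives
\[
\Psi_{t'}=\big(J_\ell+\langle-B_t\rangle_u^{\ell\bullet}\big)\Psi_t+\big\langle G_{t_0}^{-B_t;t}\big\rangle_u^{\ell\bullet}.
\]
The operation $\dagger$ reverses products and fixes $J_\ell$. As $D$ is positive, it sends $\langle A\rangle_u^{\bullet\ell}$ to $\langle A^\dagger\rangle_u^{\ell\bullet}$. Thus Proposition~\ref{pr:final} gives, with the same $u$,
\[
\Phi_{t'}(\yy)^\dagger=\big(J_\ell+\langle B_t^\dagger\rangle_u^{\ell\bullet}\big)\Phi_t(\yy)^\dagger+\langle C_t^\dagger\rangle_u^{\ell\bullet}.
\]
The two right-hand sides agree by $B_t^\dagger=-B_t$ and \eqref{eq:NZ}. The theorem follows by induction along $\TT_n$.
\end{proof}

\begin{Remark}
The logarithmic Jacobian matrix of $\Ycal_t$ is $C_t+\Phi_tB_t$, and such Jacobian matrices were studied in \cite{miz}. Theorem~\ref{thm:main} was suggested by Poisson geometry \cite{gsv,fock}. Up to normalization and an additive constant, $d_i\phi_{ij;t}$ expresses a compatible Poisson bracket of $\log x_{i;t_0}$ and $\log x_{j;t}$. In \cite{cao}, the constancy of this bracket is shown to characterize compatibility. In this sense \eqref{eq:entries} is an analogue of Wolpert's twist-length reciprocity \cite{wol}. The proofs do not use this interpretation.
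\end{Remark}

\subsection{Duality of Newton polytopes}

Let $N_{j;t}$ be the Newton polytope of $F_{j;t}(\yy)$, and let $P_t^{B;t_0}=N_{1;t}+\dots+N_{n;t}$. We call $w\in\RR^n$ \emph{generic} if $v\mapsto w^Tv$ has a unique maximizer on each $N_{j;t}$. In that case, let $V_t^{B;t_0}(w)$ be the matrix with these maximizers as columns. These \emph{vertex matrices} correspond bijectively to the vertices of $P_t^{B;t_0}$, and the vectors $w$ with a given vertex matrix form the interior of the corresponding normal cone.

By \eqref{eq:sep} and positivity of the coefficients, there is a map $\tau\colon\RR^n\to\RR^n$ such that
\begin{gather}\label{eq:tau}
-\log\Ycal_t\big(e^{\lambda w}\big)=\lambda\tau(w)+O(1)\qquad(\lambda\to+\infty).
\end{gather}
It is a piecewise linear homeomorphism, since $-\tau$ is a composite of tropicalizations of the involutions \eqref{eq:ymut}. For generic $w$, \eqref{eq:sep} gives
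\begin{gather}\label{eq:taulinear}
\tau(w)=-\big(C_t+V_t^{B;t_0}(w)B_t\big)^Tw.
\end{gather}

\begin{Theorem}\label{thm:polytope}\quad
\begin{enumerate}
\item The map $\tau$ carries the normal fan of $P_t^{B;t_0}$ onto that of $P_{t_0}^{-B_t;t}$, linearly on each cone. For generic $w$,
\begin{gather}\label{eq:vertex}
V_t^{B;t_0}(w)^\dagger=V_{t_0}^{-B_t;t}(\tau(w)).
\end{gather}
\item There is an isomorphism between the face lattices of $P_t^{B;t_0}$ and $P_{t_0}^{B_t^T;t}$ which transposes every vertex matrix.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) If $w$ is generic and $\log\yy=\lambda w+O(1)$, then $\Phi_t(\yy)\to V_t(w)$ as $\lambda\to+\infty$, because one term dominates in each weighted mean. The same holds for $\Phi_{t_0}^{-B_t;t}$. By Theorem~\ref{thm:main} and \eqref{eq:tau}, we obtain \eqref{eq:vertex} on the dense open set where $w$ and $\tau(w)$ are generic for their respective polytopes.

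Thus $\dagger$ is a bijection between the two sets of vertex matrices. Taking closures, we see that $\tau$ maps the normal cone of $V$ onto that of $V^\dagger$. On this cone $\tau$ is injective, and it is linear by \eqref{eq:taulinear}. It therefore maps faces to faces and the interior to the interior.

(2) By positivity, \eqref{eq:Frec} implies
\[
N_{\ell;t'}+N_{\ell;t}=\operatorname{conv}\bigcup_{\varepsilon=\pm1}\Big([\varepsilon\cc_{\ell;t}]_++\sum_i[\varepsilon b_{i\ell;t}]_+N_{i;t}\Big).
\]
Passing from $B$ to $-B^T$ replaces $\cc_{\ell;t}$ by $d_\ell^{-1}D\cc_{\ell;t}$ and $b_{i\ell;t}$ by $d_id_\ell^{-1}b_{i\ell;t}$. Minkowski addition of polytopes is cancellative, so induction gives $N_{j;t}^{-B^T;t_0}=d_j^{-1}DN_{j;t}^{B;t_0}$. Hence the normal fans of $P_t^{-B^T;t_0}$ and $P_t^{B;t_0}$ correspond under $w\mapsto Dw$, and
\[
V_t^{-B^T;t_0}(w)=DV_t^{B;t_0}(Dw)D^{-1}.
\]
Apply this to $(-B_t,t,t_0)$ and combine it with (1), using $DV^\dagger D^{-1}=V^T$.
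\end{proof}

By \eqref{eq:minusB}, $\ff_{j;t}$ is an exponent of $F_{j;t}(\yy)$. So the $F$-matrix is the entrywise largest vertex matrix, and (2) contains \eqref{eq:FG}. The smallest vertex matrix gives the following fact, which we need in Section~\ref{sec4}.

\begin{Corollary}\label{cor:support}
If $v\ne0$ is an exponent of $F_{j;t}(\yy)$, then $v^TDG_ta<0$ for all $a\in\RR^n_{>0}$.
\end{Corollary}

\begin{proof}
Since the constant terms are $1$, the vector $-Da$ is generic for $P_{t_0}^{-B_t;t}$, with vertex matrix $O$. Hence $w=\tau^{-1}(-Da)$ is generic and $V_t(w)=O$, so that $v^Tw<0$. By \eqref{eq:taulinear} we have $C_t^Tw=Da$, and \eqref{eq:NZ} gives $w=DG_ta$.
\end{proof}

\subsection{Example}

Let $B=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$ and $t_0\edge{2}t_1\edge{1}t$. The $F$-polynomials at $t$ are $1+y_1+y_1y_2$ and $1+y_2$. Those for $(-B_t,t)$ at $t_0$ are $1+z_1$ and $1+z_2+z_1z_2$. Thus
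\[
\Phi_t^{B;t_0}(\yy)=\begin{bmatrix}\frac{y_1+y_1y_2}{1+y_1+y_1y_2}&0\\[1mm]\frac{y_1y_2}{1+y_1+y_1y_2}&\frac{y_2}{1+y_2}\end{bmatrix},\qquad
\Phi_{t_0}^{-B_t;t}(\zz)=\begin{bmatrix}\frac{z_1}{1+z_1}&\frac{z_1z_2}{1+z_2+z_1z_2}\\[1mm]0&\frac{z_2+z_1z_2}{1+z_2+z_1z_2}\end{bmatrix}.
\]
The substitution $\zz=\Ycal_t(\yy)^{-1}=\big(y_1(1+y_2),\,y_2/(1+y_1+y_1y_2)\big)$ turns the second matrix into the transpose of the first.

\section{Properties of clusters and their $F$-matrices}\label{sec4}

\subsection{Exchangeability}

Two cluster variables are \emph{compatible} if some cluster contains both. Distinct cluster variables $x,x'$ are \emph{exchangeable} if $X\cup\{x\}$ and $X\cup\{x'\}$ are clusters for some set $X$ of $n-1$ cluster variables. For each cluster variable $z$, choose a cluster containing it, and let $\nu_z$ be the $z$-adic valuation on the field of rational functions in that cluster. We recall the following results.

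\begin{Proposition}\label{pr:CL}\quad
\begin{enumerate}
\item {\rm\cite[Sections 3 and 4]{fugy}} The number $(x_{i;s}\parallel x_{j;t})=f_{ij;t}^{B_s;s}$ depends only on the two cluster variables. It is $0$ if and only if they are compatible, and it is $1$ if they are exchangeable.
\item {\rm\cite[Theorem 6.3]{cl}} For cluster variables $z\ne z'$, we have $\nu_z(z')\le0$, with equality if and only if they are compatible.
\item {\rm\cite[Sections 6 and 7]{cl}} A set of pairwise compatible cluster variables lies in a cluster. For any coefficient system, the seeds containing this set form a connected subgraph of the exchange graph.
\item {\rm(Enough $g$-pairs \cite[Section 4.2]{cl})} Let $t\in\TT_n$ and $I\subset\{1,\dots,n\}$. There are a vertex $s$, joined to $t_0$ by edges with labels in $I$, and a nonnegative matrix $R$, such that $G_t$ and $G_sR$ agree in the rows indexed by $I$.
\end{enumerate}
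\end{Proposition}

We prepare two lemmas. The first is the familiar bound of denominators by $f$-vectors (see \cite[Corollary~5.5]{dwz} for quivers).

\begin{Lemma}\label{lem:denominator}
For each exponent $v$ of $F_{\ell;t}(\yy)$, the degree of $\xx^{\gg_{\ell;t}}\hat\yy^v$ in $x_k$ is at least $-f_{k\ell;t}$.
\end{Lemma}

\begin{proof}
This degree is $e=g_{k\ell;t}+\sum_{i\neq k}b_{ki}v_i$. Let $Q(y_k)\neq0$ be the coefficient of $\prod_{i\ne k}y_i^{v_i}$ in $F_{\ell;t}(\yy)$. By \eqref{eq:yinv} and \eqref{eq:Finit}, the coefficient of $\prod_{i\ne k}(y'_i)^{v_i}$ in $F_{\ell;t}^{B_1;t_1}(\yy')$ is $(1+u)^eQ(u^{-1})$ times a power of $u$. It has no pole at $u=-1$, so $-e\le\deg Q\le f_{k\ell;t}$.
\end{proof}

The second lemma uses $g$-pairs in the manner of \cite{cl}.

\begin{Lemma}\label{lem:face}
Let $F_*(\yy)$ be the sum of the terms of $F_{\ell;t}(\yy)$ of lowest degree in $y_k$, or the sum of those of highest degree in $y_k$. Then
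\[
x_{\ell;t}\frac{F_*(\hat\yy)}{F_{\ell;t}(\hat\yy)}=x_k^aU,
\]
where $a\in\mathbb{Z}$ and $U$ is a monomial, with nonnegative exponents, in the other variables of a cluster containing $x_k$.
\end{Lemma}

\begin{proof}
Replacing $B$ by $-B$ inverts $\hat\yy$, and by \eqref{eq:minusB} it interchanges the two cases. We may thus assume that $F_*(\yy)=F_{\ell;t}(\yy)|_{y_k=0}$. Take $s$ and $R$ as in Proposition~\ref{pr:CL}(4) for $I=\{1,\dots,n\}\setminus\{k\}$. We move the initial vertex from $t_0$ to $s$, and consider one step, in a direction $m\in I$.

First, the step does not change $F_*(\hat\yy)/F_{\ell;t}(\hat\yy)$. Indeed, the prefactor in \eqref{eq:Finit} depends only on $y'_m$, the variable $y_k$ is $y'_k$ times a function of $y'_m$, and the other $y_i$ do not involve $y'_k$.

Second, $G_t$ and $G_sR$ still agree in the rows indexed by $I$ after the step. Indeed, if the $m$th row of $\varepsilon G_s$ is nonnegative, then so is that of $\varepsilon G_t$. By \eqref{eq:Ginit}, both matrices undergo the same row operations, which add multiples of the $m$th row to the other rows and negate it.

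At the end $G_s^{B_s;s}=I_n$, so all rows of $G_t^{B_s;s}$ other than the $k$th are nonnegative. By Corollary~\ref{cor:support}, $F_{\ell;t}^{B_s;s}(\yy)$ has no exponent $v\neq0$ with $v_k=0$. Thus $F_*(\yy)=1$ for the initial vertex $s$. By \eqref{eq:sep}, the left-hand side is $\xx_s^{\gg}$, where $\gg$ is the $\ell$th column of $G_t^{B_s;s}$. Since $x_{k;s}=x_k$, this has the required form.
\end{proof}

We now prove the conjecture of \cite[Section~4]{fugy}. The product $xx'$ splits into two parts in a cluster containing $x$, and again in a cluster containing $x'$. The point is that Theorem~\ref{thm:main} identifies the two splittings.

\begin{Theorem}\label{thm:exchange}
In every skew-symmetrizable cluster algebra, two cluster variables $x$ and $x'$ are exchangeable if and only if $(x\parallel x')=(x'\parallel x)=1$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{pr:CL}(1), only the ``if'' part remains, and in that case $x$ and $x'$ are not compatible. Write $x=x_{k;t_0}$ and $x'=x_{\ell;t}$, and define $\nu_x$ and $\nu_{x'}$ by these two clusters. By Proposition~\ref{pr:known}(3), the hypothesis reads $f^{B;t_0}_{k\ell;t}=f^{-B_t;t}_{\ell k;t_0}=1$. Taking suprema in \eqref{eq:entries} and using \eqref{eq:sup}, we get $d_k=d_\ell$.

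The denominators in \eqref{eq:entries} are subtraction-free, so we may substitute $\hat\yy$ for $\yy$. We obtain
\begin{gather}\label{eq:M}
M_1:=xx'\phi_{k\ell;t}^{B;t_0}(\hat\yy)=xx'\phi_{\ell k;t_0}^{-B_t;t}\big(\hat\yy_t^{-1}\big).
\end{gather}
Put $M_0=xx'-M_1$. On a polynomial of degree $1$ in $y_k$, the operator $y_k\partial/\partial y_k$ extracts the terms of highest degree, and the remaining terms are those of lowest degree. Moreover, $\hat\yy_t^{-1}$ is the tuple of $\hat y$-variables of the seed $(\xx_t,-B_t)$. So Lemma~\ref{lem:face} applies to both expressions in \eqref{eq:M}, and for $i=0,1$ we have
\[
M_i=x^{a_i}U_i=(x')^{a'_i}U'_i.
\]
Here $U_i$ (resp.\ $U'_i$) is a monomial in the other variables of a cluster containing $x$ (resp.\ $x'$).

By Lemma~\ref{lem:denominator} and Proposition~\ref{pr:CL}(2), we have $a_i=\nu_x(M_i)\ge0$, $a'_i=\nu_{x'}(M_i)\ge0$ and $\nu_x(x')=-1$. The variable $x$ does not occur in $U'_i$, so
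\[
0\le a_i=-a'_i+\nu_x(U'_i)\le-a'_i\le0.
\]
Hence $a_i=a'_i=0$, and
\begin{gather}\label{eq:exchange}
xx'=U_0+U_1,\qquad\nu_{x'}(U_0)=\nu_{x'}(U_1)=0.
\end{gather}

Let $S_i$ be the set of variables occurring in $U_i$. Its elements differ from $x$ and $x'$ and are compatible with $x$. By \eqref{eq:exchange} and Proposition~\ref{pr:CL}(2), they are also compatible with $x'$. For $z\in S_0$ we therefore have $\nu_z(xx')=0<\nu_z(U_0)$, which forces $\nu_z(U_1)=0$. Thus $z\notin S_1$, and $z$ is compatible with every element of $S_1$. By Proposition~\ref{pr:CL}(3), there is a cluster $X\cup\{x\}$ with $x\notin X$ and $S_0\cup S_1\subset X$.

For $z\in X$ we have $z\ne x'$, and \eqref{eq:exchange} gives $\nu_z(x')\ge0$. So $z$ is compatible with $x'$. The set $X\cup\{x'\}$ consists of $n$ pairwise compatible cluster variables, and it is therefore a cluster.
\end{proof}

\subsection{Injectivity of the pre-earthquake map}

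For $t\in\TT_n$ and $a\in\RR^n_{\ge0}$, let $E_{t,a}$ be the bijection of $\RR^n_{>0}$ defined by
\[
\Ycal_{j;t}(E_{t,a}(\yy))=e^{a_j}\Ycal_{j;t}(\yy)\qquad(j=1,\dots,n).
\]
By \eqref{eq:ymut}, this scaling commutes with the mutation in any direction $m$ with $a_m=0$. Proposition~\ref{pr:CL}(3), for coefficients in the universal semifield, then shows that $E_{t,a}$ depends only on the formal sum $[t,a]=\sum_ja_j[x_{j;t}]$. These sums form the cone over the cluster complex, which parametrizes the support of the Fock--Goncharov fan. The map $[t,a]\mapsto E_{t,a}(\yy)$ is the \emph{cluster pre-earthquake map} of \cite{aik} based at $\yy$.

Theorem~\ref{thm:main} allows us to adapt the monotonicity argument of Kerckhoff \cite{ker} for hyperbolic surfaces.

\begin{Theorem}\label{thm:earthquake}
For every skew-symmetrizable $B$ and every $\yy_0\in\RR^n_{>0}$, the map $[t,a]\mapsto E_{t,a}(\yy_0)$ is injective.
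\end{Theorem}

\begin{proof}
Suppose that $E_{t,a}(\yy_0)=E_{s,b}(\yy_0)$. After a change of coordinates, we may assume that $s=t_0$. With $\zz=\Ycal_t(\yy)^{-1}$, \eqref{eq:entries} gives two expressions for one function:
\[
\psi(\yy)=\sum_j\frac{a_j}{d_j}\sum_ib_i\,\phi_{ij;t}^{B;t_0}(\yy)=\sum_i\frac{b_i}{d_i}\sum_ja_j\,\phi_{ji;t_0}^{-B_t;t}(\zz).
\]
The first inner sum is the weighted mean of $b^Tv$ over the exponents $v$ of $F_{j;t}(\yy)$. Its derivative along the path $E_{t_0,\lambda b}(\yy_0)$, $0\le\lambda\le1$, is the variance of $b^Tv$. Hence $\psi$ is nondecreasing along this path. Along the path $E_{t,\lambda a}(\yy_0)$, each $z_j$ is multiplied by $e^{-\lambda a_j}$, so the second expression shows that $\psi$ is nonincreasing.

The two paths have the same endpoints, so $\psi$ is constant on both. The variance thus vanishes whenever $a_j>0$. As $0$ is an exponent, this means that $b^Tv=0$ for all exponents $v$ of $F_{j;t}(\yy)$. Hence $f_{ij;t}=0$ whenever $b_ia_j>0$. By Proposition~\ref{pr:CL}(1) and (3), we can write $[t,a]=[r,a']$ and $[t_0,b]=[r,b']$ with a common vertex $r$. Then $E_{r,a'}(\yy_0)=E_{r,b'}(\yy_0)$ gives $a'=b'$.
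\end{proof}

\subsection{Distinct clusters with the same $F$-matrix}

By \eqref{eq:Frec}, the $f$-vectors mutate along $t\edge{\ell}t'$ according to
\begin{gather}\label{eq:frec}
\ff_{\ell;t'}=-\ff_{\ell;t}+\max_{\varepsilon=\pm1}\Big([\varepsilon\cc_{\ell;t}]_++\sum_i[\varepsilon b_{i\ell;t}]_+\ff_{i;t}\Big);
\end{gather}
see \cite[Proposition~2.7]{fg}. It is known that distinct cluster variables can share an $f$-vector \cite{gy} or a denominator vector \cite{fei2}. The next theorem shows that two entire clusters can share their $f$-vectors, which disproves \cite[Conjecture~4.4]{gy}.

\begin{Theorem}\label{thm:counter}
In each of the following cases, the last mutation of the sequence, read from left to right, changes the cluster but not the $F$-matrix.
\begin{enumerate}
\item The sequence is $1,2,3,4,1,2,1$, and
\[
B=\begin{bmatrix}0&0&1&-1\\0&0&-1&1\\-2&2&0&0\\3&-3&0&0\end{bmatrix},\qquad D=\operatorname{diag}(6,6,3,2).
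\]
\item The sequence is $1,2,\dots,7,1,2,1$, and $B$ is the skew-symmetric matrix of the quiver with arrows $1\to i\to2$ for $i=3,4$ and $2\to j\to1$ for $j=5,6,7$, where $p\to q$ means $b_{pq}=1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
A mutation always changes the cluster, so it suffices to compute the $f$-vectors.

(1) The exchange matrix after two steps is $-B$. After four steps it agrees with $B$, except that its $(1,2)$ and $(2,1)$ entries are $1$ and $-1$. For each step, the table lists the $\ell$th columns of $B_t$ and $C_t$ before the mutation, and the new $f$-vector given by \eqref{eq:frec}.
\[
\begin{array}{|c|c|c|c|c|}
\hline
\text{step}&\ell&(b_{i\ell;t})_i&\cc_{\ell;t}&\ff_{\ell;t'}\\
\hline
1&1&(0,0,-2,3)&(1,0,0,0)&(1,0,0,0)\\
2&2&(0,0,2,-3)&(0,1,0,0)&(0,1,0,0)\\
3&3&(-1,1,0,0)&(1,0,1,0)&(1,1,1,0)\\
4&4&(1,-1,0,0)&(0,1,0,1)&(1,1,0,1)\\
5&1&(0,-1,-2,3)&(1,0,2,0)&(3,3,2,3)\\
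6&2&(-1,0,2,0)&(1,2,2,3)&(3,3,4,3)\\
7&1&(0,-1,4,-3)&(0,2,0,3)&(3,3,2,3)\\
\hline
\end{array}
\]
The last step reads $-(3,3,2,3)+\max\big((4,6,4,3),(6,6,4,6)\big)=(3,3,2,3)$. Both before and after it, the $F$-matrix is
\[
\begin{bmatrix}3&3&1&1\\3&3&1&1\\2&4&1&0\\3&3&0&1\end{bmatrix}.
\]

(2) The exchange matrix after two steps is again $-B$. After seven steps, the quiver is the initial one with an additional arrow $1\to2$. At this point the $f$-vectors are $\mathbf e_1$, $\mathbf e_2$ and $\mathbf e_1+\mathbf e_2+\mathbf e_m$ for $3\le m\le7$, where the $\mathbf e_m$ are the unit vectors. The first two $c$-vectors are $(1,0,1,1,0,0,0)$ and $(0,2,0,0,1,1,1)$. The remaining three steps are given by the last three rows of the table, with each vector $(p,q,2r,3s)$ replaced by $(p,q,r,r,s,s,s)$. In particular, the first $f$-vector is $(3,3,1,1,1,1,1)$ both before and after the last step.
\end{proof}

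\end{document}
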